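\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\newcommand{\RR}{\overline{\mathsf R}}
\newcommand{\cO}{\mathcal O}

\title{Level $\ell$ curves of genus seven, K3 surfaces and Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal R_{g,\ell}$ be the moduli space of genus $g$ curves with a line bundle of order $\ell$. The level $\ell$ Mukai maps of Garbagnati and Verra exist for $\ell\le 8$, and for $\ell\ge3$ they cannot be dominant beyond genus $5$. We define a Mukai map in genus $7$ for every $\ell\ge 3$ and prove that it is birational. It exhibits all the spaces $\mathcal R_{7,\ell}$ as generically finite covers, of explicit degree, of one moduli space of K3 surfaces. We deduce that $\mathcal R_{7,\ell}$ is of general type for every $\ell\ge5$. The Kodaira dimension for $\ell=3,4$ is not determined here.
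\end{abstract}

\maketitle

\section{Introduction}

A \emph{level $\ell$ curve} is a pair $(C,\eta)$, where $C$ is a smooth complex projective curve and $\eta\in\Pic C$ has order $\ell$. In genus $g$ these pairs have an irreducible moduli space $\mathcal R_{g,\ell}$. K3 surfaces are a standard tool for proving that such a space is uniruled. Here we use them to prove that it is of general type.

Let us recall the known picture. For $\ell=2$ the space is of general type if $g\ge13$, see \cite{FL,FJP,F}, and uniruled if $g\le9$, see \cite{FV2}. For $\ell=3$ it is of general type if $g\ge12$, \cite{CEFS}, and Bruns treats genus $8$ in \cite{Br}. We know of no published case of general type with $4\le g\le7$. For $\ell=5$ and $\ell\ge7$ there is a further difficulty: the compactified space has non canonical singularities of a new kind, and the extension of pluricanonical forms over them is left open in \cite{CF}.

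In \cite{GV} Garbagnati and Verra produce level $\ell$ curves from triples $(S,L,E)$. Here $(S,L)$ is a polarized K3 surface, $LE=0$, $E^2=-4$, and $E$ defines a degree $\ell$ cyclic cover birational to a K3 surface. Then $\cO_C(E)$ has order $\ell$ for \emph{all} general $C\in|L|$. This forces $\ell\le8$, and for $\ell\ge3$ there are too few parameters to dominate $\mathcal R_{g,\ell}$ when $g\ge6$.

We keep the numerical conditions and drop the cover. Let $\mathcal F$ be the $18$-dimensional moduli space of triples $(S,L,E)$, where $L$ is ample and $L,E$ span a primitive sublattice of $\Pic S$ with
\begin{equation}\label{lattice}
L^2=12,\qquad LE=0,\qquad E^2=-4 .
\end{equation}
Consider the space of $4$-tuples $(S,L,E,C)$ such that $C\in|L|$ is smooth and $\cO_C(E)$ has order $\ell$. Let $\mathcal P_{7,\ell}$ be the union of its components dominating $\mathcal F$. The assignment of $(C,\cO_C(E))$ defines the \emph{Mukai map}
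\begin{equation}
r_{7,\ell}:\mathcal P_{7,\ell}\to\mathcal R_{7,\ell}.
\end{equation}

\begin{theorem}\label{A}
Let $\ell\ge3$. Then $r_{7,\ell}$ is birational. Its inverse assigns to $(C,\eta)$ the base locus of the quadrics containing the image of $C$ by $|\omega_C\otimes\eta|$. The induced map $\mathcal R_{7,\ell}\dashrightarrow\mathcal F$ is dominant of degree
$$\sum_{d\mid\ell}\mu(\ell/d)\binom{2d^2-2}{7},$$
where $\mu$ is the M\"obius function.
\end{theorem}

For instance the degree is $11440$ for $\ell=3$. The idea of using these quadrics comes from Farkas and Verra, \cite{FV1}. For $\ell=2$ they obtain a Nikulin surface, which is constant along a $\mathbb P^7$ of level curves, and $\mathcal R_{7,2}$ is unirational. Theorem \ref{A} says that for $\ell\ge3$ the surface varies as much as the curve. This leads to our main result.

\begin{theorem}\label{B}
The moduli space $\mathcal R_{7,\ell}$ is of general type for every $\ell\ge5$.
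\end{theorem}

The proof uses three divisor classes, computed in section 4. The first is defined by the invariants of the K3 surface, and it is big by Theorem \ref{A}. The second is the class of the difference divisor of \cite{FL,CEFS}. The third, of slope $120/19$, is the class of the locus where four torsion translates of $W_5(C)$ have a common point. In section 5 we write the canonical class in terms of these. For $\ell=5,6$ the relevant inequalities are equalities, so that the bigness of the first class is essential. In section 6 we deal with the singularities. The last section explains why the argument stops short of $\ell=3,4$.

\section{Some preliminaries}

\subsection{The boundary}
Let $\RR$ be the smooth proper stack of twisted level $\ell$ curves of genus $7$, see \cite{CF}. It is finite over $\overline{\mathcal M}_7$. Let $\mathsf R'$ be the open substack of curves with at most one node. Its complement has codimension two. Hence numerical classes can be computed on \emph{test curves}, that is, complete smooth curves $B\to\mathsf R'$ through a general point. Divisors have rational coefficients, and $\equiv$ is numerical equivalence.

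We view $\eta$ on a smooth curve as a class in $H^1(C,\mathbb Q/\mathbb Z)$. An oriented node $e$ of a limit curve has an \emph{index} $a_e\in\frac1\ell\mathbb Z/\mathbb Z$, the value of $\eta$ on the vanishing cycle. The indices form a flow on the dual graph: their sum at each vertex is zero. In particular they vanish at separating nodes. Let $r(a)$ be the order of $a$, and put $r_e=r(a_e)$. A local chart of $\RR$ is
\begin{equation}\label{chart}
V=W\times\prod_e\mathbb A^1_{s_e},\qquad W^*=\bigoplus_Z H^0(\omega_Z^{2}(D_Z)).
\end{equation}
Here $Z$ runs over the normalized components, $D_Z$ is the set of branches of nodes on $Z$, and $t_e=s_e^{r_e}$ is the smoothing parameter of the node of the stable curve.

We denote by $\lambda,\delta_0,\delta_+$ the pull-backs of $\lambda,\delta_0,\delta_1+\delta_2+\delta_3$. We set $\delta=\delta_0+\delta_+$ and $\kappa=12\lambda-\delta$. Write $\delta_0=\sum_a\delta(a)$, where $a$ is taken up to sign and $\delta(a)$ is $r(a)$ times the reduced divisor of non separating nodes of index $\pm a$. By the Hurwitz formula the canonical class of the stack is
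\begin{equation}\label{K}
K=13\lambda-2\delta_0-2\delta_++\sum_a\Big(1-\frac1{r(a)}\Big)\delta(a).
\end{equation}
For $a\in\mathbb Q/\mathbb Z$ represented by $\alpha\in[0,1)$ we fix the notation
\begin{equation}
t(a):=\frac{\alpha(1-\alpha)}2,\qquad\qquad \theta_j:=\sum_a t(ja)\,\delta(a).
\end{equation}

\subsection{Extending $\eta$}
Let $B\to\RR$ be a smooth curve not contained in the boundary, and let $\pi:\mathcal X\to B$ be the regular semistable model of the corresponding family. A node $e$ becomes a chain of $l_e=\ord t_e$ edges in the dual graph of the fibre.

A line bundle $E$ on $\mathcal X$ extending $\eta^j$ is numerically a vertical $\mathbb Q$-divisor. So it is given by a function on the vertices of these graphs. With a suitable orientation, the slopes of this function along the chain of $e$ are congruent to $ja_e$ modulo $\mathbb Z$. Twisting by components, we obtain every function with such slopes, up to a constant. We call
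\begin{equation}
\epsilon(E):=-\frac12E^2=\frac12\sum_{\rm edges}({\rm slope})^2
\end{equation}
the \emph{energy} of $E$.

The \emph{standard extension} $E_j$ is given by the function which vanishes on the components of the stable curve and has slopes $\alpha-1$, then $\alpha$, on each chain with $ja_e=\alpha\in(0,1)$. It has degree $1$ on one curve of the chain. It comes from the quasi-stable model of \cite{CEFS}, and on the stable curve it has the same direct image as the twisted bundle $\eta^j$. We have $E_j\omega_\pi=0$ and
\begin{equation}\label{energy}
\epsilon(E_j)=\sum_e l_e\,t(ja_e)=\theta_j\cdot B .
\end{equation}

\subsection{Effective twists}
The next lemma is a variant of the proof of the Brill-Noether theorem by chains of elliptic curves, see \cite{EH,We}.

\begin{lemma}\label{chain}
Let $j_1,\dots,j_k$ be distinct modulo $\ell$ and assume $k(7-d)>7$. For a general $[C,\eta]\in\mathcal R_{7,\ell}$ there is no $A\in\Pic^dC$ such that all the bundles $A\otimes\eta^{j_i}$ are effective.
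\end{lemma}

\begin{proof}
Specialize to a chain of elliptic curves $(Y_i,p_{i-1},p_i)$, $i=1,\dots,7$. Choose it so that $p_i-p_{i-1}$ is not torsion and $\eta$ has order $\ell$ on each $Y_i$. If the statement fails, then $A$ has aspects $A_i\in\Pic^dY_i$, and each twist by $\eta^j$ has a limit section.

Let $u_i,v_i$ be the orders at $p_{i-1},p_i$ of the $Y_i$-aspect of this section. Then $u_i+v_i\le d$ and $v_i+u_{i+1}\ge d$. Hence $\sum(u_i+v_i)\ge6d$, and $u_i+v_i=d$ for at least $7-d$ values of $i$. For these values
$$A_i\otimes\eta^j\cong\cO_{Y_i}(u_ip_{i-1}+v_ip_i).$$
Since $p_i-p_{i-1}$ is not torsion, a given $i$ occurs for at most one $j$. Therefore $k(7-d)\le7$, a contradiction.
\end{proof}

\section{The Mukai map in genus $7$}

The space $\mathcal F$ is irreducible, and $\Pic S=\mathbb ZL\oplus\mathbb ZE$ at a very general point, \cite{Do}. We first consider such a surface, and set $H:=L+E$.

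\begin{lemma}\label{general}
The following properties hold.
\begin{enumerate}
\item Every curve in $|L|$ is integral.
\item The system $|H|$ embeds $S$ in $\mathbb P^5$ as a complete intersection of three quadrics.
\item The classes $E$ and $L+2E$ have no cohomology, and $h^1(E-L)=0$.
\item For $m\ge2$ the classes $mE$ and $mE-L$ have only $H^1$, of dimension $2m^2-2$ and $2m^2-8$ respectively.
\item The triple $(S,L,E)$ has no nontrivial automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $12x^2-4y^2$ does not represent $-2$ and is anisotropic. So a nonzero effective class $xL+yE$ is ample and has $x\ge1$. This gives (1). It also shows that a class $D$ of negative square has $h^0=h^2=0$ and $h^1=-D^2/2-2$. Since $L-E$ is ample, (3) and (4) follow. We have $H^2=8$, and there is no nonzero class of square $0$ or $2$. Hence (2) follows from \cite{SD}.

An automorphism of the triple is trivial on $\Pic S$ and is $\pm1$ on the transcendental lattice. The sign is $+$, because the discriminant group $\mathbb Z/12\oplus\mathbb Z/4$ is not killed by $2$. Then (5) follows from the Torelli theorem.
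\end{proof}

Fix $\ell$. These properties, with $m\le\ell$, hold on a smooth dense open set $\mathcal F^\circ\subset\mathcal F$. Let $\mathcal P\to\mathcal F^\circ$ be the $\mathbb P^7$-bundle with fibre $|L|$.

\begin{lemma}\label{recover}
A point $(S,L,E,C)$ of $\mathcal P$ is determined by the pair $(C,\cO_C(E))$. The locus in $\mathcal P$ where $C$ is smooth is thus identified with an open subset of the universal Picard variety of degree $0$ over $\mathcal M_7$.
\end{lemma}

\begin{proof}
Let $\eta=\cO_C(E)$, so that $\cO_C(H)=\omega_C\otimes\eta$. Since $E$ has no cohomology, $C\subset\mathbb P^5$ is embedded by the complete system $|\omega_C\otimes\eta|$. Since $2H-C\sim L+2E$ is not effective, every quadric through $C$ contains $S$. Hence $S$ is the base locus of these quadrics, $L=[C]$ and $E=H-L$.

In the same way an automorphism of $(C,\eta)$ extends to $(S,L,E)$, so it is trivial. For smooth $C$ we obtain an injective morphism between smooth varieties of dimension $25$. This is an open immersion.
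\end{proof}

For $m\le\ell$ let $Z_m\subset\mathcal P$ be the locus where $\cO_C(mE)$ is trivial. As $C$ is integral, this means $h^0(\cO_C(mE))>0$. Consider the standard exact sequence
$$0\to\cO_S(mE-C)\to\cO_S(mE)\to\cO_C(mE)\to0 .$$
It shows that $Z_1=Z_2=\emptyset$. For $m\ge3$ it shows that $Z_m\cap|L|$ is the degeneracy scheme of the multiplication map
\begin{equation}\label{matrix}
H^1(mE-L)\otimes\cO_{|L|}(-1)\longrightarrow H^1(mE)\otimes\cO_{|L|}.
\end{equation}
This is a matrix of linear forms of size $(2m^2-2)\times(2m^2-8)$. The matrices of this size which are not injective form a cone of codimension $7$ and degree
$$f(m):=\binom{2m^2-2}7 .$$
Hence $Z_m\cap|L|$ is not empty, and it has length $f(m)$ if it is finite.

\begin{proposition}\label{finite}
For a general $(S,L,E)$ the scheme $Z_m\cap|L|$ consists of $f(m)$ reduced points, and the corresponding curves are smooth.
\end{proposition}

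\begin{proof}
We first show that $\Aut C$ is finite for $C$ in $Z_m$. Otherwise the normalization of $C$ is $\mathbb P^1$. The bundle $\cO_C(E)$ is a nontrivial torsion bundle, so some point of $C$ has at least two branches. It follows that the identity component of $\Aut C$ is $\mathbb G_m$, and that $C$ has one singular point, with branches $0$ and $\infty$. The weights on the two branches have opposite signs. So every non constant eigenfunction in the complete local ring vanishes on one branch. Since the singularity is planar, it is a node. Then $p_a(C)=1$, a contradiction.

The stack of integral curves of arithmetic genus $7$, with planar singularities and finite automorphism group, is smooth of dimension $18$. Smooth curves are dense in it. By Lemma \ref{recover} the map from $Z_m$ to this stack has finite fibres. So a component of $Z_m$ dominating $\mathcal F^\circ$ has dimension exactly $18$, and its general member is a smooth curve.

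Where $C$ is smooth, Lemma \ref{recover} identifies $Z_m$ with an open subscheme of the $m$-torsion of the universal Picard variety. This scheme is smooth. Hence the general fibre of $Z_m\to\mathcal F^\circ$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For a general triple let $N_d$ be the number of curves $C\in|L|$ on which $\cO_C(E)$ has order $d$. We have $\sum_{d\mid m}N_d=f(m)$ for all $m\le\ell$, and M\"obius inversion gives the stated value of $N_\ell$. If $k$ divides $\ell$ then $f(\ell/k)\le k^{-14}f(\ell)$. Hence, for $\ell\ge3$,
$$N_\ell\ge f(\ell)\Big(1-\sum_{k\ge2}k^{-14}\Big)>0 .$$
So $\mathcal P_{7,\ell}$ is not empty. By Lemma \ref{recover} its part over $\mathcal F^\circ$ is an open subset of the irreducible variety $\mathcal R_{7,\ell}$, and the inverse map is as stated.
\end{proof}

\section{Three divisor classes}

\subsection{The class of the K3 surface}

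\begin{proposition}\label{big}
For $\ell\ge3$ the class $\mathfrak h:=7\lambda-\delta+2\theta_1$ is big on $\RR$.
\end{proposition}

\begin{proof}
On $\mathsf R'$ consider, using the quasi-stable model, the vector bundles
$$\mathcal H_1=\pi_*(\omega_\pi\otimes E_1),\qquad \mathcal H_2=\pi_*(\omega_\pi^2\otimes E_1^2).$$
They have rank $6$ and $18$, and the higher direct images vanish. By Riemann-Roch and (\ref{energy}),
$$c_1(\mathcal H_1)=\lambda-\theta_1,\qquad c_1(\mathcal H_2)=\lambda+\kappa-4\theta_1 .$$
By Theorem \ref{A} the kernel $\mathcal I$ of $\Sym^2\mathcal H_1\to\mathcal H_2$ has rank $3$, so the cokernel is torsion. Its first Chern class is an effective divisor $T$, and
$$c_1(\mathcal H_1)-c_1(\mathcal I)+T=c_1(\mathcal H_2)-6c_1(\mathcal H_1)=\mathfrak h .$$

An $SL_6$-invariant of degree $k$ in the Pl\"ucker coordinates of a net of quadrics gives a section of $(\det\mathcal H_1\otimes\det\mathcal I^*)^k$. Nets with a smooth base surface are stable. So for suitable $k$ these sections define the map sending $(C,\eta)$ to the moduli point of $(S,H)$. The pair $(S,H)$ determines $(L,E)$ up to countably many choices. Hence this map is generically finite by Theorem \ref{A}, and $c_1(\mathcal H_1)-c_1(\mathcal I)$ is big.
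\end{proof}

\subsection{The difference divisor}
The locus where $\eta^j\in C_3-C_3$ is studied in \cite{FL,CEFS}. We recompute its virtual class, because we also need its vanishing on deeper strata of the boundary.

\begin{proposition}\label{U}
For $j\not\equiv0\bmod\ell$ there is an effective divisor
$$U_j\equiv10\lambda-\tf\,\delta_0-3\delta_++5\theta_j,\qquad \tf=\frac32,$$
with the following property. Take a disc in $\RR$ whose general curve is smooth and whose central curve has no separating node. Then, for every extension $E$ of $\eta^j$,
\begin{equation}\label{gain}
\ord U_j\ \ge\ 5\big(\epsilon(E_j)-\epsilon(E)\big).
\end{equation}
\end{proposition}

\begin{proof}
On the universal stable curve let $M$ be the kernel of $\pi^*\pi_*\omega\to\omega$. This map is surjective along curves without separating nodes. Over the curves with at most one node its image is $\omega\otimes\mathcal I_N$, where $N$ is the smooth codimension two locus of separating nodes. In both cases $M$ is locally free of rank $6$.

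Put $\mathcal V=\wedge^3M\otimes\omega$. It has rank $20$ and slope $6$ on the fibres. Let $C$ be non hyperelliptic and $\xi\in\Pic^0C$. By \cite{FMP} we have $h^0(\mathcal V\otimes\xi)>0$ if and only if $\xi\in C_3-C_3$. So Lemma \ref{chain}, with $(k,d)=(2,3)$, shows that the canonical section of $\det R\pi_*(\mathcal V\otimes\eta^j)^{-1}$ is not zero. Let $4U_j$ be its divisor.

We have $c_1(M)=\lambda-\omega$ and $\pi_*\ch_2(M)=-\kappa/2+\delta_+$. Moreover
$$c_1(\wedge^3M)=10c_1(M),\qquad \ch_2(\wedge^3M)=6\ch_2(M)+2c_1(M)^2 .$$
It follows that $c_1(\mathcal V)=10\lambda+10\omega$ and $\pi_*\ch_2(\mathcal V)=72\lambda-\kappa+6\delta_+$. Riemann-Roch then gives
$$-c_1(R\pi_*\mathcal V)=40\lambda-6\delta_0-12\delta_+ .$$
The class $c_1(\mathcal V)-10\omega$ comes from the base. Hence twisting $\mathcal V$ by an extension $E$ adds $20\epsilon(E)$ to the degree of $\det(R\pi_*)^{-1}$. Taking $E=E_j$ gives the class of $U_j$.

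Over a disc, the same computation shows that the orders of the canonical section with respect to $E_j$ and to $E$ differ by $20(\epsilon(E_j)-\epsilon(E))$. The order with respect to $E$ is non negative, and (\ref{gain}) follows.
\end{proof}

\subsection{Four translates of $W_5$}
The variety $W_5(C)$ has codimension $2$ in $\Pic^5C$, which has dimension $7$. So four translates of it should meet over a divisor of the moduli space.

\begin{proposition}\label{W}
Let $j_1,\dots,j_4$ be distinct modulo $\ell$. Then the class
$$120\lambda-19\delta_0+15\sum_{i<k}\theta_{j_i-j_k}$$
is numerically equivalent to an effective divisor on $\RR$.
\end{proposition}

The proof needs some preparation. Let $p:\mathcal A\to\mathsf R'$ be the following proper regular model of $\Pic^5$, cfr. \cite{Mu}. Over a reducible curve we use line bundles of degree $0$ on the component of smaller genus. Over irreducible curves we use the compactified Jacobian, with its transversal $A_n$ singularities resolved. We use the same model over a test curve.

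Consider a non separating node of length $l$ and index $a$, and let $C'$ be the normalization of the curve. The fibre of $\mathcal A$ is a cycle of $l$ ruled components, each a $\mathbb P^1$-bundle over the Jacobian of $C'$. The N\'eron model acts on $\mathcal A$, and $\eta$ rotates the cycle by $\pm la$ steps.

Let $\mathcal W\subset\mathcal A$ be the closure of the family of the varieties $W_5(C)$. Over irreducible curves it is the degeneracy locus $h^0(F)>0$ of the universal sheaf $F$. Indeed this locus has dimension $5$ among line bundles, and it is $W_4(C')$ among the other sheaves. So it has no vertical component, and it has codimension $2$ in every orbit of the generalized Jacobian. In particular, over irreducible curves,
\begin{equation}
[\mathcal W]=c_2(-R\pi_*F).
\end{equation}
Since $-R\pi_*F$ has rank one, this class does not depend on the normalization of $F$. Let $\mathcal W_i$ be the translate of $\mathcal W$ by $\eta^{j_i}$.

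\begin{lemma}\label{untwisted}
Modulo $\delta_1,\delta_2,\delta_3$ we have $p_*[\mathcal W]^4=1440\lambda-228\delta_0$.
\end{lemma}

\begin{proof}
The class $p_*c_2(-R\pi_*F)^4$ is defined on the stack of integral curves with nodes and cusps. There it has the form $x\lambda-y\delta$. The classes $\lambda,\delta$ of that stack pull back to $\lambda+\delta_1$ and $\delta_0+12\delta_1$ on stable curves, \cite{HH}.

Fix a smooth curve $C'$ of genus $6$. We use two families over $C'$, obtained by pinching a divisor $D$ of degree $2$ to a singular point:
\begin{enumerate}
\item $D=o+q$, where $o$ is fixed and $q$ moves. Here $(\lambda,\delta)=(1,0)$.
\item $D=2q$, where $q$ moves. Here $(\lambda,\delta)=(-10,-120)$.
\end{enumerate}
Let $\mathcal L$ be the Poincar\'e bundle on $C'\times\Pic^5C'$, normalized at $o$. Let $e$ be the class of a point of $C'$ and $\vartheta$ the theta class. As usual
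$$c_1(\mathcal L)=5e+\gamma,\qquad e\gamma=0,\qquad \gamma^2=-2e\vartheta,\qquad c(-R\pi_*\mathcal L)=\exp\vartheta .$$
The compactified Jacobian of the family is the birational image of the $\mathbb P^1$-bundle of rank one quotients of $\mathcal L|_D$, see \cite{AK}. The sheaf $F$ is the kernel of the map from $\mathcal L$ to the quotient. If $\zeta$ is the class of the quotient, then
\begin{equation}\label{chern}
c(-R\pi_*F)=(1+\zeta)\exp\vartheta,\qquad c_2(-R\pi_*F)=\vartheta^2/2+\vartheta\zeta .
\end{equation}

The direct image of $\zeta^{k+1}$ is the complete symmetric function $h_k$ of the Chern roots of $\mathcal L|_D$. These roots are $(0,\,4e+\gamma)$ in case (1) and $(5e+\gamma,\,15e+\gamma)$ in case (2). In both cases $h_3=0$, so the degree of $c_2^4$ is that of
$$2\vartheta^5h_2+\frac32\,\vartheta^6h_1 .$$
This equals $(-4+6)\,6!$ in case (1) and $(-12+30)\,6!$ in case (2). Thus $x=1440$ and $-10x+120y=12960$, that is, $y=228$.
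\end{proof}

\begin{lemma}\label{twisted}
We have $p_*(\mathcal W_1\mathcal W_2\mathcal W_3\mathcal W_4)\equiv p_*[\mathcal W]^4+180\sum_{i<k}\theta_{j_i-j_k}$.
\end{lemma}

\begin{proof}
We work in rational cohomology over a test curve. After a base change we may assume that the family has a section, and we normalize $F$ along it. Let $\Theta$ be a divisor class on $\mathcal A$ extending $c_1(-R\pi_*F)$.

By (\ref{chern}), $\Theta$ restricts to $\vartheta+\zeta$ on one normalized component of each singular fibre, and to $\vartheta$ on the others. On each component $\zeta$ denotes the class of either boundary section, and $\zeta^2=0$. Put
$$X:=[\mathcal W]-\Theta^2/2 .$$
By (\ref{chern}) and Poincar\'e's formula, $X$ restricts to zero on every normalized component of every fibre. The same holds for its translates $X_i$.

Let $\Theta_i$ be the translates of $\Theta$. Over the locus of smooth fibres, translation by $\eta$ has finite order and acts trivially on the Leray spectral sequence. So it acts trivially on cohomology there. By \cite[8.2.8]{De}, the classes $V_i:=\Theta_i-\Theta$ and $X_i-X$ are sums of Gysin images from the components of the singular fibres. Therefore their products with $X$ and with every $X_k$ vanish. Moreover
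$$X_i\Theta^6=X_i\Theta_i^6=X\Theta^6 .$$
Now expand $\prod(\Theta_i^2/2+X_i)$. By these remarks, each term containing some $X_i$ equals the corresponding untwisted term. Hence
\begin{equation}\label{difference}
\prod\mathcal W_i-[\mathcal W]^4=\frac1{16}\Big(\prod\Theta_i^2-\Theta^8\Big).
\end{equation}

A vertical divisor restricts to a multiple of $\zeta$ on each component. So a product of three vertical divisors is zero, and $VV'\Theta^6=6!\,\langle V,V'\rangle$. Here $\langle\ ,\ \rangle$ is the intersection form on cycles of $(-2)$-curves. From $\Theta_i^8=\Theta^8$ we get
$$V_i\Theta^7=-\frac72\,6!\,\langle V_i,V_i\rangle .$$
For any eight translates of $\Theta$ it follows that
$$\prod_{i=1}^8\Theta_i-\Theta^8=-\frac{6!}2\sum_{i<k}\langle V_i-V_k,V_i-V_k\rangle .$$

Consider a cycle of length $l$ and index $a$, and let $\alpha\in(0,1)$ represent $(j_i-j_k)a$. The divisor $V_i-V_k$ has degree $1$ and $-1$ on the rulings of two components at distance $l\alpha$, and degree $0$ on the other rulings. Its square is therefore $-l\alpha(1-\alpha)$. If $(j_i-j_k)a=0$ the square is zero. So each pair contributes $6!\,\theta_{j_i-j_k}$. In (\ref{difference}) each pair occurs four times, and $4\cdot6!/16=180$.
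\end{proof}

\begin{proof}[Proof of Proposition \ref{W}]
By Lemma \ref{chain}, with $(k,d)=(4,5)$, the intersection of the $\mathcal W_i$ does not dominate $\mathsf R'$. So the direct image of their refined intersection product is a divisor. We show that it is effective, even if the intersection is not proper.

Its coefficient at a prime divisor is the intersection number of the $\mathcal W_i$ over a general transversal disc. The intersection is contained in the central fibre, so it is compact. Hence this number does not change if we translate the $\mathcal W_i$ by small general holomorphic sections of the family of generalized Jacobians. Each $\mathcal W_i$ has codimension $2$ in each orbit, and the orbits have dimension at most $7$. So the translates do not meet in the central fibre, and they meet in isolated points elsewhere. Thus the number is non negative.

Remove from this divisor the components of $\delta_+$ and divide by $12$. By the two lemmas, the class of the result is the one in the statement minus $\sum b_\Delta\Delta$, where $\Delta$ runs over the components of $\delta_+$. Each $\Delta$ is covered by complete curves obtained by moving the node on the component of larger genus. Such a curve has negative degree on $\Delta$, and degree zero on $\lambda$ and on the other boundary divisors. Therefore $b_\Delta\ge0$, and we can add $\sum b_\Delta\Delta$ to our divisor.
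\end{proof}

\section{The canonical class}

If $d$ divides $\ell$, there is a finite surjective map $\mathcal R_{7,\ell}\to\mathcal R_{7,d}$. Hence, to prove Theorem \ref{B}, \emph{we assume from now on that $\ell$ is a prime $\ge5$ or one of $6,8,9$.} The index $j$ runs from $1$ to $\lfloor\ell/2\rfloor$.

Apply Proposition \ref{W} to the sets $u\cdot\{0,1,2,4\}$, $u\in(\mathbb Z/\ell)^*$, and take the average. We obtain an effective divisor
\begin{equation}
Q\equiv120\lambda-19\delta_0+90\sum w_j\theta_j,\qquad \sum w_j=1 .
\end{equation}
The next table gives the $w_j$ and defines numbers $c_j$ with $\sum c_j=8$. Its last column is the value of $\varphi(a):=\sum_jc_j\,t(ja)$ at an index $a$ of order $r$.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
\ell & w_j & c_j & \varphi(a)\\ \hline
\text{prime} & \frac2{\ell-1} & \frac{16}{\ell-1} & \frac{2\ell}{3(\ell-1)}\big(1-\frac1{r^2}\big)\\
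6 & \frac13,\ \frac12,\ \frac16 & 2,\ 4,\ 2 & 1-\frac1r\\
8 & \frac14,\ \frac13,\ \frac14,\ \frac16 & \frac{16}9,\ \frac83,\ \frac{16}9,\ \frac{16}9 & \frac89\big(1-\frac1r\big)\\
9 & \frac5{18},\ \frac5{18},\ \frac16,\ \frac5{18} & 2,\ 2,\ 2,\ 2 & \frac34\big(1-\frac1{r^2}\big)
\end{array}
$$
In all cases we have
\begin{equation}\label{ineq}
c_j>\frac92w_j,\qquad \varphi(a)\le1-\frac1{r(a)},\qquad\text{and}\qquad\varphi(a)\le\frac45\ \text{ if }\ell\ne6 .
\end{equation}
The second inequality is an equality for $\ell=5,6$.

Fix a small rational number $\varepsilon>0$ and define $x_j$ by
$$5x_1=c_1-\frac92(1+\varepsilon)w_1-2\varepsilon,\qquad 5x_j=c_j-\frac92(1+\varepsilon)w_j\quad(j>1).$$
These numbers are positive, and $\sum x_j=(7-13\varepsilon)/10$. A direct computation gives
\begin{equation}\label{identity}
\varepsilon\mathfrak h+\frac{1+\varepsilon}{20}\,Q+\sum x_jU_j\ \equiv\ 13\lambda-2\delta_0-\frac{21-29\varepsilon}{10}\,\delta_++\sum_a\varphi(a)\delta(a).
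\end{equation}
Comparing with (\ref{K}) we obtain the next property.

\begin{proposition}\label{D}
Let $G\equiv\mathfrak h$ be any effective divisor. Then
$$\mathfrak D:=\varepsilon G+\frac{1+\varepsilon}{20}\,Q+\sum x_jU_j+\frac{1-29\varepsilon}{10}\,\delta_++\sum_a\Big(1-\frac1{r(a)}-\varphi(a)\Big)\delta(a)$$
is a sum of effective divisors, and $\mathfrak D\equiv K$. For $\ell=5$ we have $x_1,x_2>1/5$.
\end{proposition}

\section{Singularities and the Kodaira dimension}

Let $\nu:Y\to\overline{\mathcal R}_{7,\ell}$ be a projective resolution of the coarse space of $\RR$. We write
\begin{equation}\label{KY}
K_Y=\nu^*K+\sum_v(A(v)-1)F_v,
\end{equation}
where $F_v$ runs over the prime divisors of $Y$ and $v$ is the valuation of $F_v$. In this section we prove the following.

\begin{proposition}\label{discrepancy}
For every $v$, and every $\mathfrak D$ as in Proposition \ref{D}, we have $A(v)+v(\mathfrak D)\ge1$.
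\end{proposition}

The analysis of automorphisms follows the pattern of \cite{HM,FL,CF}. We do not claim that all pluricanonical forms extend. We use instead the vanishing of the particular divisor $\mathfrak D$.

\subsection{Automorphisms}
Fix $v$. Let $C$ be the stable curve at a general point of its centre, and let $V$ be the chart (\ref{chart}). Extend $v$ to the functions on $V$. Its inertia group is cyclic. It has a generator $g$ such that an eigenfunction with eigenvalue $\exp(2\pi iu)$ has value congruent to $u$ modulo $\mathbb Z$. The \emph{age} of $g$ on a vector space is the sum of these numbers $u\in[0,1)$ over its eigenvalues.

Let $\sigma\in\Aut C$ be the image of $g$, and put $l_e:=v(t_e)>0$. For any system of coordinates $z_i$ on $V$ we have $A(v)\ge\sum v(z_i)$. An orbit of $k$ nodes gives $k$ eigencoordinates. Their values are at least $v(s_e)$, and are spaced by $1/k$ modulo $\mathbb Z$. Therefore
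\begin{equation}\label{rho}
A(v)\ge\rho+\sum_e\frac{l_e}{r_e},\qquad\text{where}\quad\rho:=\age(\sigma,W^*)+\sum_{\text{orbits of nodes}}\frac{k-1}2 .
\end{equation}
By a \emph{tail} we mean an irreducible component of arithmetic genus one meeting the rest of $C$ in one point.

\begin{lemma}\label{order}
Assume $\rho<1$. Then every tail is invariant. If $n$ is the order of $\sigma$ on the union of the other components, then $n\in\{1,2,4\}$. Moreover $\rho\ge1-1/n$, even if the summands of $W^*$ coming from tails are omitted.
\end{lemma}

\begin{proof}
We use the following fact from \cite[\S1]{HM}. If a nontrivial automorphism of a smooth curve of genus $\ge2$ has age less than $1$ on $H^0(\omega^2)$, then it is an involution and the genus is at most $3$. So we may assume that $C$ is singular.

Since $\rho<1$, the nodes are fixed, except possibly for one transposition. This contributes $1/2$ to $\rho$. Hence the orbits of branches have size $1,2$ or $4$, and size $4$ requires the transposition.

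Suppose that a component $Z$ moves. Its orbit contributes at least $\frac12h^0(\omega_Z^2(D_Z))$. If no node moves, then $C=Z\cup\sigma Z$ and this contribution exceeds $1$. So the transposition occurs, and $Z$ is rational with three branches. One of these lies at a fixed node, so $\sigma^2Z=Z$. The component $Z$ has no self-node, since otherwise $C$ would have genus $2$. Hence it is not a tail, and $\sigma^2$ fixes its three branches and is the identity on it.

Now let $Z$ be invariant, not a tail, and assume that $\sigma$ is not trivial on it. We use the exact sequence
$$0\to H^0(\omega_Z^2)\to H^0(\omega_Z^2(D_Z))\to\bigoplus_{q\in D_Z}T_q^*\to H^1(\omega_Z^2)\to0 .$$
An orbit of $k$ branches contributes $(k-1)/2$, plus the age of $\sigma^k$ on one of the cotangent lines. For an involution, each orbit contributes $1/2$.

\emph{Genus $\ge2$.} Here $\sigma$ is an involution and $D_Z\neq\emptyset$. So $Z$ contributes at least $1/2$.

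\emph{Genus $0$.} The age of $H^1(\omega_Z^2)$ is $1$. If the order is at least $3$, there is an orbit of size $4$, and $\rho\ge\frac32-1+\frac12$. So $\sigma$ is an involution. If there are at least three orbits, then $Z$ contributes at least $1/2$. If there are two, then some exchanged pair of branches is not a self-node, because $Z$ is neither a tail nor the whole of $C$. So the transposition occurs.

\emph{Genus $1$.} A translation must have order $2$, and it contributes at least $1/2$. Otherwise let $u\ne0$ be the age on $H^0(\omega_Z)$. The outer terms of the sequence contribute $\{2u\}-u$, where the braces denote the fractional part.

Let $u=1/2$. Then either there are at least two orbits and $Z$ contributes at least $1/2$, or the transposition occurs.

Let the order be $3,4$ or $6$. An orbit of size $4$ gives $\rho\ge1$. An orbit of size $2$ gives at least $2\{2u\}-u+\frac12$. This is at least $1$ unless $u=3/4$, when it is $3/4$. In that case a further orbit or the transposition is needed to attach $Z$, so again $\rho\ge1$. Hence $D_Z$ consists of at least two fixed points, and the order is not $6$. The contribution is at least $\{2u\}+u$. This is less than $1$ only for $u=1/4$, when it is $3/4$.
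\end{proof}

\subsection{Elliptic tails}

\begin{lemma}\label{tails}
Let $\Delta$ be a component of $\delta_1$, and let $k$ be the order of $\eta$ on the tail of its general member. For $k=1,2,3,4$, an effective divisor $\mathfrak D\equiv K$ contains $\Delta$ with multiplicity $b$ at least $9,5,3,2$ respectively.
\end{lemma}

\begin{proof}
Varying the tail we cover $\Delta$ by modular curves $B$. Rescale the class of $B$ so that $\lambda B=1$, $\delta_0B=12$ and $\Delta B=-1$. Then $\delta(a)B$ is $12$ times the proportion of the points of order $k$ in $(\mathbb Q/\mathbb Z)^2$ whose first coordinate is $\pm a$. By (\ref{K}),
$$KB=3-\sum_a\frac{\delta(a)B}{r(a)}=-9,\ -5,\ -3,\ -2 .$$
Since $(\mathfrak D-b\Delta)B\ge0$, the statement follows.
\end{proof}

\subsection{Proof of Proposition \ref{discrepancy}}
By (\ref{rho}) we may assume $\rho<1$, so that Lemma \ref{order} applies. If $C$ is smooth, then $g$ is trivial and $A(v)\ge1$. Assume that $C$ is singular. The monodromy $T$ around $F_v$ fixes $\eta$.

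\emph{Step 1: $\sigma$ is not trivial on some tail.} The action of $T$ on the corresponding rank two summand of $H^1$ has trace $-2,-1,0$ or $1$. So $k$ divides $\det(T-1)\le4$, and $b\ge2$ by Lemma \ref{tails}. If $\sigma$ has order $6$ on the tail, then $k=1$ and $b\ge9$.

Let $u\neq0$ be the age on the cotangent line of the tail at its attaching node $e$. The tail contributes at least $\{2u\}+(1+b)l_e$ to $A(v)+v(\mathfrak D)$. If $n=1$ then $l_e\ge u$, and this contribution is at least $1$ for each possible $u$. Let $n=2$ or $4$. Then either $u=1/2$ and $l_e\ge1/4$, or $\{2u\}\ge1/3$ and $l_e\ge1/12$. So the tail contributes at least $1/2$, and the rest of $C$ contributes at least $1/2$.

\emph{Step 2: reduction to a graph.} From now on $\sigma^n=1$ and $\rho\ge1-1/n$. The numbers $m_e:=nl_e$ are positive integers. If some node has index $0$, we conclude by (\ref{rho}). So assume that all indices are nonzero. In particular there is no separating node. By (\ref{rho}) and the definition of $\mathfrak D$, it suffices to prove
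\begin{equation}\label{goal}
\sum_e m_e\big(1-\varphi(a_e)\big)+n\sum_jx_j\,v(U_j)\ \ge\ 1 .
\end{equation}

Subdivide each edge $e$ of the dual graph into $m_e$ edges of index $a_e$. The monodromy $T^n$ is the product of the $m_e$-th powers of the Dehn twists about the vanishing cycles, and it fixes $\eta$. So the indices on the new graph form a flow whose sum along every circuit is zero.

Choose a $2$-connected block of the new graph, and let $N$ be its number of edges. The indices on the block satisfy the same two conditions.

\emph{Step 3: the block is a circuit, or has two vertices.} Then its indices are equal up to sign, and are killed by $N$. By (\ref{ineq}) each edge contributes at least $1/N$, and (\ref{goal}) holds. This covers all blocks with $N\le3$.

\emph{Step 4: $N\ge5$.} If $\ell\ne6$, each edge contributes at least $1/5$ by (\ref{ineq}). If $\ell=6$, an edge contributes $1/r_e$. Then (\ref{goal}) could fail only if $N=5$ and all five indices have order $6$. Multiplying the indices by $3$, the two conditions would say that the block is Eulerian and bipartite. Then $N$ would be even, a contradiction.

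\emph{Step 5: the remaining block.} It has $N=4$, and consists of two vertices joined by three paths of lengths $1,1,2$. Let $a,a',a''$ be the indices of the paths. Then $a=a'=2a''$ and $a+a'+a''=0$. Hence $a''$ has order $5$ and $\ell=5$. The first sum in (\ref{goal}) is at least $4/5$.

For one value $j\in\{1,2\}$ the indices of $\eta^j$ on the four edges are $\pm\frac15(2,2,1,1)$. These rational numbers are themselves the slopes of a function on the block. Its energy is
$$\frac12\cdot\frac{4+4+1+1}{25}=\frac15 ,$$
while the energy of the standard extension on the block is
$$2\,t\Big(\frac25\Big)+2\,t\Big(\frac15\Big)=\frac25 .$$
On the other blocks we keep the slopes of the standard extension.

Now take a general disc transversal to $F_v$, and make a base change so that it lifts to $\RR$. Lengths, energies and orders are all multiplied by the degree of the base change. So (\ref{gain}) gives $n\,v(U_j)\ge5(\frac25-\frac15)=1$. Since $x_j>1/5$, (\ref{goal}) follows. \qed

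\subsection{Proof of Theorem \ref{B}}
By Proposition \ref{big} we can write $\mathfrak h\equiv G_1+G_2$, where $G_1$ is ample on the coarse space and $G_2$ is effective. Only finitely many $v$ in (\ref{KY}) have $A(v)<1$. Choose $G_1$ effective and not containing their centres, and apply Proposition \ref{D} with $G=G_1+G_2$. By Proposition \ref{discrepancy} the divisor
$$\nu^*(\mathfrak D-\varepsilon G_1)+\sum_v(A(v)-1)F_v\ \equiv\ K_Y-\varepsilon\nu^*G_1$$
is effective. Hence $K_Y$ is big. \qed

\section{Views on the levels $3$ and $4$}

We close with a remark, not used above, on the bound $\ell\ge5$. Let $S$ be a level $\ell$ K3 surface of genus $7$ in the sense of \cite{GV}. Let $n_\ell$ be the number of rational curves in the branch divisor of its cyclic cover. According to the list recalled in \cite[\S3]{GV},
$$n_\ell=8,\ 12,\ 14,\ 16,\ 16,\ 18,\ 18\qquad\text{for}\qquad \ell=2,\dots,8 .$$
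Let $B$ be a pencil in the polarization whose stable members are irreducible with at most one node. Then $\lambda B=8$, $\delta_0B=60$ and $\theta_jB=2$ for $j\not\equiv0$. Hence all three classes of section 4 have degree zero on $B$, while
\begin{equation}
K\cdot B=n_\ell-16 .
\end{equation}
So Theorem \ref{B} covers exactly the levels where these pencils either do not exist or are not negative for the canonical class. For $\ell=3,4$ every pluricanonical divisor must contain them, and no positive combination of our classes can represent $K$.

Theorem \ref{A} still holds in these two levels. In particular $\mathcal R_{7,3}$ is birational to the degeneracy locus of the $16\times10$ matrix (\ref{matrix}) in a $\mathbb P^7$-bundle over $\mathcal F^\circ$. We have not been able to deduce its Kodaira dimension, which is one of the open cases listed in \cite[\S5]{GV}.

\begin{thebibliography}{CEFS}
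\bibitem[AK]{AK} A. Altman, S. Kleiman, \emph{The presentation functor and the compactified Jacobian}, The Grothendieck Festschrift I, Birkh\"auser, 1990.
\bibitem[Br]{Br} G. Bruns, \emph{Twists of Mukai bundles and the geometry of the level $3$ modular variety over $\overline{\mathcal M}_8$}, arXiv:1606.07038.
\bibitem[CEFS]{CEFS} A. Chiodo, D. Eisenbud, G. Farkas, F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$}, Invent. Math. 194 (2013).
\bibitem[CF]{CF} A. Chiodo, G. Farkas, \emph{Singularities of the moduli space of level curves}, J. Eur. Math. Soc. 19 (2017).
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[Do]{Do} I. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996).
\bibitem[EH]{EH} D. Eisenbud, J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986).
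\bibitem[F]{F} G. Farkas, \emph{Non-abelian Brill-Noether divisors and the Kodaira dimension of $\overline{\mathcal M}_{19}$ and $\overline{\mathcal M}_{20}$}, arXiv:2612.45211.
\bibitem[FJP]{FJP} G. Farkas, D. Jensen, S. Payne, \emph{The non-abelian Brill-Noether divisor on $\overline{\mathcal M}_{13}$ and the Kodaira dimension of $\overline{\mathcal R}_{13}$}, arXiv:2110.09553.
\bibitem[FL]{FL} G. Farkas, K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. 12 (2010).
\bibitem[FMP]{FMP} G. Farkas, M. Musta\c t\u a, M. Popa, \emph{Divisors on $\mathcal M_{g,g+1}$ and the minimal resolution conjecture for points on canonical curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003).
\bibitem[FV1]{FV1} G. Farkas, A. Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Ann. 354 (2012).
\bibitem[FV2]{FV2} G. Farkas, A. Verra, \emph{The uniruledness of the Prym moduli space of genus $9$}, arXiv:2310.09084.
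\bibitem[GV]{GV} A. Garbagnati, A. Verra, \emph{Views on level $\ell$ curves, K3 surfaces and Fano threefolds}, arXiv:2108.12215.
\bibitem[HH]{HH} B. Hassett, D. Hyeon, \emph{Log canonical models for the moduli space of curves: the first divisorial contraction}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem[HM]{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).
\bibitem[Mu]{Mu} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. 997, Springer, 1983.
\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).
\bibitem[We]{We} G. Welters, \emph{A theorem of Gieseker-Petri type for Prym varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 18 (1985).
\end{thebibliography}

\end{document}
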